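\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\im}{\operatorname{im}}
\newcommand{\en}{\operatorname{End}}
\newcommand{\ig}{\operatorname{IG}}

\begin{document}

\title[Every group is a maximal subgroup of IG$(E)$]{A short proof that every group is a maximal subgroup of a naturally occurring free idempotent generated semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group, let $F_n(G)$ be the free $G$-act of rank $n\geq 3$, and let $E$ be the biordered set of idempotents of $\en F_n(G)$. Gould and Yang proved that the maximal subgroup of the free idempotent generated semigroup $\ig(E)$ at any rank 1 idempotent is isomorphic to $G$. We give a shorter proof, which uses nothing about $\ig(E)$ beyond its defining relations.

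The idea is to follow a single point of $F_n(G)$ as a product of idempotents acts on it. Only the path of that point matters, and a third orbit allows every closed path to be contracted.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the set of idempotents of a semigroup $S$. A pair $e,f\in E$ is {\em basic} if at least one of $ef$ and $fe$ belongs to $\{e,f\}$, in which case both products are idempotent. Keeping only the products of basic pairs makes $E$ into a {\em biordered set} \cite{nambooripad,easdown}. The {\em free idempotent generated semigroup} $\ig(E)$ has one generator $\bar e$ for each $e\in E$, and defining relations
\[\bar e\,\bar f=\overline{ef}\qquad\mbox{for all basic pairs } e,f.\]
These relations hold in $S$, so $\bar e\mapsto e$ extends to a morphism $\phi:\ig(E)\rightarrow S$.

The maximal subgroups of $\ig(E)$ were long expected to be free, until Brittenham, Margolis and Meakin \cite{bmm:2009} found a counterexample. Gray and Ru\v{s}kuc \cite{grayruskuc} then realised every group in this way, using a semigroup $S$ built for the purpose, and Dolinka and Ru\v{s}kuc \cite{dolinkaruskuc} later did so with $S$ a band. Gould and Yang \cite{gouldyang} showed that a familiar monoid already suffices: if $S$ is the endomorphism monoid of a free $G$-act of finite rank $n\geq 3$, then the maximal subgroup of $\ig(E)$ at a rank 1 idempotent is isomorphic to $G$. This is the theorem we reprove.

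The argument of \cite{gouldyang} is the most direct earlier one that we know. It describes the rank 1 $\mathcal{D}$-class as a Rees matrix semigroup and identifies its singular squares. It then finds generators for the maximal subgroup, with the help of general results on Green's relations in $\ig(E)$ and on products of idempotents, and compares those generators through the sandwich matrix. The theorem has since been extended to idempotents of rank at most $n-2$ by Dolinka, Gould and Yang \cite{dgy}, who start from the presentation for maximal subgroups in \cite{grayruskuc}, and to independence algebras without constants by Yang and Gould \cite{yanggould}.

Our proof needs no Green's relations, Rees matrices, singular squares or subgroup presentations, and it quotes no results. In Section~\ref{sec:prelim} we fix notation and let $\ig(E)$ act on the free $G$-act. In Section~\ref{sec:result} we take an idempotent $e$ with image $Gx$, and show that $\bar e$ is the only element of $\bar e\ig(E)$ that fixes $x$. The theorem follows at once.

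Several of the ideas have precedents. The induction in Lemma~\ref{lem:fix} is a form of FitzGerald's method \cite{fitzgerald} of replacing the factors in a product of idempotents by idempotents from a single $\mathcal{D}$-class. Lemma~\ref{lem:triangle} is the counterpart of the calculation with three free generators by which \cite{gouldyang} recovers the multiplication of $G$. The plan of identifying a maximal subgroup by contracting closed paths was used by Brittenham, Margolis and Meakin \cite{bmm:2010} for rank 1 matrices over a division ring. Their paths lie in a cover of the Graham--Houghton complex. The saving here comes from taking paths in the $G$-act itself.

\section{Preliminaries: free $G$-acts and independent sets}\label{sec:prelim}

Fix a group $G$ and $n\geq 3$, and let $F=F_n(G)=Gx_1\cup\dots\cup Gx_n$ be the free left $G$-act of rank $n$. Thus $F$ has $n$ orbits, and for any $y\in F$ the elements $gy$ $(g\in G)$ are distinct. We write endomorphisms on the right, so that $(gy)a=g(ya)$ for $a\in\en F$. An endomorphism can be prescribed arbitrarily on a set of orbit representatives, and its {\em rank} is the number of orbits in its image. If it fixes $y$, then it fixes $Gy$ pointwise. It is idempotent exactly when it fixes its image pointwise. In particular, an endomorphism that maps $F$ into $Gy$ and fixes $y$ is an idempotent with image $Gy$.

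From now on $E$ is the set of idempotents of $\en F$. We let $\ig(E)$ act on $F$ through $\phi$, writing $yw$ for $y(w\phi)$.

Call a subset $Y$ of $F$ {\em independent} if it has at most one element in each orbit. For such a set $Y$ and $z\in Y$, let $t_{Y,z}$ be the endomorphism that sends every element of $Y$ to $z$ and fixes pointwise the orbits that miss $Y$. It fixes its image pointwise, so it lies in $E$. Whenever $\{y,z\}$ is independent (we allow $y=z$), put
\[[y,z]=\overline{t_{\{y,z\},z}}\in\ig(E).\]
This generator sends $y$ to $z$ and fixes every point outside $Gy$.

\begin{lem}\label{lem:basic}
Let $f\in E$ and $y,z\in F$.
\begin{enumerate}
\item[(i)] The set $\{y,yf\}$ is independent.
\item[(ii)] If $p\in E$ has image $Gy$ and $yf=y$, then $\bar p\,\bar f=\bar p$.
\item[(iii)] If $\{y,z\}$ is independent and $yf=zf$, then $[y,z]\,\bar f=\bar f$.
\end{enumerate}
\end{lem}

\begin{proof}
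The idempotent $f$ fixes the orbit of $yf$ pointwise, so if $y$ lies in that orbit then $y=yf$. This proves (i). In (ii) we have $pf=p$, and in (iii) we have $t_{\{y,z\},z}f=f$. Both required equations are therefore defining relations of $\ig(E)$.
\end{proof}

\section{The free idempotent generated semigroup over $\en F_n(G)$}\label{sec:result}

Let $e\in E$ be any idempotent of rank 1, and choose $x\in\im e$, so that $\im e=Gx$ and $xe=x$. Let
\[W=\bar e\ig(E)=\{\bar e\,\bar f_1\cdots\bar f_m: m\geq 0,\ f_1,\dots,f_m\in E\}.\]
We first show that the effect of multiplying $w\in W$ on the right by $\bar f$ depends only on where $f$ sends the point $xw$.

\begin{lem}\label{lem:fix}
If $w\in W$ and $f\in E$ fixes $xw$, then $w\bar f=w$.
\end{lem}

\begin{proof}
We use induction on the number of factors of $w$. The case $w=\bar e$ is Lemma~\ref{lem:basic}(ii). Suppose that $w=v\bar h$, where $h\in E$ and the lemma holds for $v\in W$. Put $y=xv$ and $z=yh=xw$, and note that $zh=z$. Choose an endomorphism $r$ with image $Gy$ and $zr=y$, and put $p=hr$ and $q=ph$. Then $p$ maps $F$ into $Gy$ and $q$ maps $F$ into $Gz$, while
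\[yp=zr=y\quad\mbox{and}\quad zq=zhrh=zrh=yh=z.\]
Hence $p$ and $q$ are idempotents, with images $Gy$ and $Gz$. As $hp=p$, the pair $p,h$ is basic, so $\bar p\,\bar h=\bar q$. By induction $v=v\bar p$, whence $w=v\bar p\,\bar h=v\bar q$. Since $f$ fixes $z$, Lemma~\ref{lem:basic}(ii) gives $w\bar f=v\bar q\,\bar f=v\bar q=w$.
\end{proof}

\begin{lem}\label{lem:step}
If $w\in W$, $y=xw$ and $f\in E$, then $w\bar f=w[y,yf]$.
\end{lem}

\begin{proof}
Put $z=yf$, so that $yf=zf=z$. By Lemma~\ref{lem:basic}(i) and (iii), $[y,z]$ is defined and $w\bar f=w[y,z]\bar f$. Now $w[y,z]$ sends $x$ to $z$, which $f$ fixes, so $w[y,z]\bar f=w[y,z]$ by Lemma~\ref{lem:fix}.
\end{proof}

Next we see that two steps inside an independent set can be replaced by one.

\begin{lem}\label{lem:triangle}
If $w\in W$, $y=xw$ and $Y=\{y,z,z'\}$ is independent, then
\[w[y,z][z,z']=w[y,z'].\]
Here $y,z,z'$ need not be distinct.
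\end{lem}

\begin{proof}
Let $f=t_{Y,z'}$, so that $yf=zf=z'$. Applying Lemma~\ref{lem:step}, Lemma~\ref{lem:basic}(iii) and Lemma~\ref{lem:step} in turn, we obtain
$w[y,z][z,z']=w[y,z]\bar f=w\bar f=w[y,z']$.
\end{proof}

We can now contract closed paths.

\begin{lem}\label{lem:loop}
If $w\in W$ and $xw=x$, then $w=\bar e$.
\end{lem}

\begin{proof}
Repeated use of Lemma~\ref{lem:step} gives an expression
\[w=\bar e\,[y_0,y_1][y_1,y_2]\cdots[y_{m-1},y_m],\qquad y_0=y_m=x,\]
in which each $\{y_{i-1},y_i\}$ is independent. In any such expression, the initial segment ending with $[y_{i-1},y_i]$ sends $x$ to $y_i$. Take one with $m$ least. If $m=0$ we are done, so suppose $m\geq 1$.

Consecutive terms $y_{i-1},y_i$ are distinct, since otherwise Lemma~\ref{lem:fix} would remove a factor. They therefore lie in different orbits. Three consecutive terms cannot lie in three different orbits, since otherwise Lemma~\ref{lem:triangle} would merge two factors. Hence the $y_i$ alternate between the orbits $Gy_0$ and $Gy_1$.

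As $n\geq 3$, there is a point $z$ in a third orbit, and then every set $\{y_{i-1},y_i,z\}$ is independent. Using Lemma~\ref{lem:triangle} $m$ times, from right to left, we find that
\[w[x,z]=\bar e\,[y_0,y_1]\cdots[y_{m-1},y_m][y_m,z]=\bar e\,[y_0,z]=\bar e\,[x,z].\]
Multiply on the right by $[z,x]$. By Lemma~\ref{lem:triangle} this gives $w[x,x]=\bar e\,[x,x]$, and so $w=\bar e$ by Lemma~\ref{lem:fix}.
\end{proof}

\begin{thm}[Gould and Yang \cite{gouldyang}]\label{thm:main}
Let $G$ be any group, let $n\geq 3$, and let $E$ be the biordered set of idempotents of $\en F_n(G)$. For every $e\in E$ of rank $1$, the maximal subgroup of $\ig(E)$ containing $\bar e$ is isomorphic to $G$. Consequently every group is a maximal subgroup of the free idempotent generated semigroup arising from the endomorphism monoid of a free group act of finite rank.
\end{thm}

\begin{proof}
The monoid $M=\bar e\ig(E)\bar e\subseteq W$ has identity $\bar e$ and contains every subgroup of $\ig(E)$ that contains $\bar e$. It is therefore enough to show that $M\cong G$.

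For $w\in M$ we have $xw\in\im e=Gx$, so $xw=(w\psi)x$ for a unique $w\psi\in G$. The map $\psi:M\rightarrow G$ is a morphism, because for $u,v\in M$
\[x(uv)=((u\psi)x)v=(u\psi)(xv)=(u\psi)(v\psi)x.\]
It is onto, because for $g\in G$ and any $z\notin Gx$ the element $\bar e\,[x,z][z,gx]\,\bar e$ sends $x$ to $gx$. Finally, suppose that $u\psi=v\psi=g$, and choose $w\in M$ with $w\psi=g^{-1}$. Both $uw$ and $wv$ fix $x$, so both equal $\bar e$ by Lemma~\ref{lem:loop}, and $u=uwv=v$. Thus $\psi$ is an isomorphism.
\end{proof}

We remark that the finiteness of $n$ was never used, so the theorem also holds for free $G$-acts of infinite rank. The bound $n\geq 3$ has a geometric meaning. The independent subsets of $F_n(G)$ are the simplices of the join of $n$ copies of the discrete set $G$, the complex that appears in Milnor's construction of universal bundles \cite{milnor}. The proof of Lemma~\ref{lem:loop} is an edge-path proof of the well known fact that this join is simply connected when $n\geq 3$.

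\end{document}
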